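\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ai}{\mathrm{Ai}}

\title{A direct route from directed percolation to the Airy kernel with two sets of parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Borodin and P\'ech\'e that
exponential last passage times with finitely many defective rows and
columns converge to the process governed by the extended Airy kernel with
two sets of parameters. The exact formula comes from a first order
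differential equation, applied one lattice site at a time. Its limit
follows from the inequality $1+x\le e^x$ and dominated convergence.
\end{abstract}

\section{Introduction and results}

Last passage times in a quadrant with exponential weights have
fluctuations described by the Airy kernel \cite{J00}, \cite{TW94}. When
the endpoint moves, one meets the extended Airy kernel \cite{PS},
\cite{J03}, and a few defective rows deform these kernels by one set of
parameters \cite{BBP}, \cite{IS}. Borodin and P\'ech\'e \cite{BP} allowed
defects in both rows and columns. Their main result is that the limit is
then governed by a kernel with two sets of parameters.

Their proof starts from geometric weights, the
Robinson--Schensted--Knuth correspondence and the Schur process, and
passes to exponential weights. The kernel is computed by introducing an
auxiliary measure, applying the Eynard--Mehta theorem, inverting a Cauchy
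matrix and taking a second limit. A saddle point analysis along piecewise
contours finishes the argument. Later work on this and neighbouring limits
also starts from the Schur process \cite{CFP}, \cite{Dim}, \cite{EFL}.

Another approach to exact formulas uses determinantal transition
probabilities \cite{Sch}, \cite{W}, \cite{J10}, \cite{DW}; see \cite{LT}
for recent developments. The work closest to ours is that of Johansson and
Rahman \cite{JR}. They take the one-step determinant of \cite{DW}, compose
it by repeated summation by parts and the Cauchy--Binet identity, and
reach a Fredholm determinant by orthogonalization. They do not carry out
the limit considered here.

The purpose of this note is to prove the theorem of \cite{BP} from the
last passage recursion, with neither of these constructions. Besides
calculus and basic probability we use only Fredholm's classical theory and
the integral representation of the Airy function.\\

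Here is the setting. Let $W_{ij}$, $1\le i\le p$, $j\ge1$, be independent
exponential random variables with rates $\pi_i+\hat\pi_j>0$. Let $Y(r,i)$
be the largest weight of an up-right path joining the entries $W_{11}$ and
$W_{ir}$. Equivalently, $Y(0,i)=Y(r,0)=0$ and
\begin{equation}\label{rec}
Y(r,i)=\max\{Y(r-1,i),\,Y(r,i-1)\}+W_{ir}.
\end{equation}
Fix real numbers $x_1,\dots,x_{J_1}$ and $y_1,\dots,y_{J_2}$, with
$J_1,J_2\ge0$ and $x_i>y_j$ for all $i,j$, and put
\[
R(\omega)=\prod_{i=1}^{J_1}(\omega-x_i)\Big/\prod_{j=1}^{J_2}(\omega-y_j).
\]
The extended Airy kernel is
\[
K_{Ai}(t_1,x;t_2,y)=\Big(\int_0^\infty-\;1_{t_1<t_2}\int_{-\infty}^\infty\Big)
e^{\lambda(t_2-t_1)}\Ai(x+\lambda)\Ai(y+\lambda)\,d\lambda .
\]

\begin{definition}[\cite{BP}]\label{def}
Its deformation with two sets of parameters is
\begin{multline*}
K_{Ai;X,Y}(t_1,x;t_2,y)=K_{Ai}(t_1,x;t_2,y)\\
+\frac1{(2\pi\ii)^2}\int_\gamma d\sigma\int_\Gamma d\tau\,
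\frac{e^{y\tau-\tau^3/3-x\sigma+\sigma^3/3}}{\tau+t_2-\sigma-t_1}
\left(\frac{R(\tau+t_2)}{R(\sigma+t_1)}-1\right).
\end{multline*}
Here $\gamma$ runs from $e^{\ii\pi/3}\infty$ to $e^{-\ii\pi/3}\infty$ and
passes to the left of the points $x_i-t_1$, while $\Gamma$ runs from
$e^{-2\ii\pi/3}\infty$ to $e^{2\ii\pi/3}\infty$ and passes to the right of
the points $y_j-t_2$.
\end{definition}

Fix $t>0$ and set
\begin{gather*}
q=\frac{\sqrt t}{1+\sqrt t},\qquad \bar q=1-q,\qquad
\eps=\frac{t^{1/6}}{(1+\sqrt t)^{4/3}}\,p^{-1/3},\\
\alpha_s=t+2\big(t(1+\sqrt t)\big)^{2/3}p^{-1/3}s,\qquad
\mu_s=p(1+\sqrt{\alpha_s})^2 .
\end{gather*}
Take $\pi_i=q+\eps x_i$ for $i\le J_1$ and $\pi_i=1$ otherwise. Take
$\hat\pi_j=-q-\eps y_j$ for $j\le J_2$ and $\hat\pi_j=0$ otherwise. All
rates are positive for large $p$.

\begin{theo}[{\cite[Theorem 2]{BP}}]\label{main}
Let $t_1<\dots<t_m$ and $\xi_1,\dots,\xi_m$ be real, and let
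$r_k=\lfloor p\alpha_{t_k}\rfloor$. Then
\begin{equation}\label{limit}
\lim_{p\to\infty}\PP\Big(\eps\big(Y(r_k,p)-\mu_{t_k}\big)\le\xi_k,\
1\le k\le m\Big)=\det(I-K_{Ai;X,Y}),
\end{equation}
where the Fredholm determinant is taken on
$\bigcup_k\{t_k\}\times(\xi_k,\infty)$. These determinants are the finite
dimensional distribution functions of a real valued process.
\end{theo}

\begin{remark}
The theorem is stated in \cite{BP} for $t<1$. In the arXiv text its
normalizing factor is printed with $(1+\sqrt t)^{4/3}$ in the numerator.
This is a misprint: our $\eps$ is the scale used in Section 5 of that
paper. As in Theorems 1 and 3 there, the moving index is the one attached
to $\hat\pi$. The results of \cite{BP} on Wishart matrices and on the
lower points of the Schur process are neither used nor reproved here.
\end{remark}

Section \ref{sec:wr} shows that a family of Wronskian-like distribution
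functions is stable under adding a column and under imposing a constraint
$Y(r,p)\le u$. Section \ref{sec:fr} reads off the Fredholm determinant,
and Section \ref{sec:as} takes the limit.

\section{Last passage times and Wronskian determinants}\label{sec:wr}

Write $\partial=d/dx$ and $A(z)=\prod_{i=1}^p(z-\pi_i)$. We consider row
vectors $F:[0,\infty)\to\R^p$ whose derivative of order $p-1$ is locally
Lipschitz. Identities involving one more derivative hold almost
everywhere. Set
\[
F^{[i]}(x)=e^{-\pi_ix}(\partial-\pi_1)\cdots(\partial-\pi_{i-1})F(x),
\qquad 1\le i\le p .
\]
Then
\begin{equation}\label{chain}
\partial F^{[i]}=e^{(\pi_{i+1}-\pi_i)x}F^{[i+1]}\quad(i<p),\qquad
\partial F^{[p]}=e^{-\pi_px}A(\partial)F .
\end{equation}
Let $0\le V_1\le\dots\le V_p$ be random variables, $\cE$ an event and $Z$
a constant. We say that $(F,Z)$ \emph{represents} $(V,\cE)$ if
\[
\PP(\cE,\ V_1\le a_1,\dots,V_p\le a_p)
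=Z\det\big[F^{[1]}(a_1),\dots,F^{[p]}(a_p)\big]
\]
whenever $0\le a_1\le\dots\le a_p$. The brackets list the rows of the
matrix.

\begin{lemma}\label{lem:step}
Suppose that $(F,Z)$ represents $(V,\cE)$.

\noindent{\rm(a)} Let $W_1,\dots,W_p$ be exponential with rates
$\pi_i+b>0$, independent of each other and of $(V,\cE)$. Put $V_0'=0$ and
$V_i'=\max\{V_i,V'_{i-1}\}+W_i$. If $(\partial+b)G=F$ and $G(0)=0$, then
$\big(G,\,Z\prod_i(\pi_i+b)\big)$ represents $(V',\cE)$.

\noindent{\rm(b)} Let $u>0$. If $G\in C^{p-1}$ equals $F$ on $[0,u]$ and
solves $A(\partial)G=0$ on $(u,\infty)$, then $(G,Z)$ represents
$(V,\cE\cap\{V_p\le u\})$.
\end{lemma}

\paragraph{Proof of Lemma \ref{lem:step}.}
Both parts rest on one observation. Fix $i$ and
$0\le a_1\le\dots\le a_p$, write $\wedge$ for the minimum, and consider
the locally Lipschitz function
\begin{multline*}
g_i(v)=\det\big[G^{[1]}(a_1\wedge v),\dots,G^{[i-1]}(a_{i-1}\wedge v),\\
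G^{[i]}(v),\,F^{[i+1]}(a_{i+1}),\dots,F^{[p]}(a_p)\big].
\end{multline*}
\emph{Only row $i$ contributes to $g_i'$.} Indeed, let $k<i$. For $v>a_k$
row $k$ is constant. For $v<a_k$ rows $k$ and $k+1$ are both evaluated at
$v$, so by (\ref{chain}) the derivative of row $k$ is a multiple of row
$k+1$.

(a) Let $H_i(a)$ be the probability that $\cE$ occurs and that
\[
(V_1',\dots,V_i',V_{i+1},\dots,V_p)\le(a_1,\dots,a_p)
\]
coordinatewise. Put $Z_i=Z\prod_{k\le i}(\pi_k+b)$. We show by induction
on $i$ that
\[
H_i(a)=Z_i\det\big[G^{[1]}(a_1),\dots,G^{[i]}(a_i),
F^{[i+1]}(a_{i+1}),\dots,F^{[p]}(a_p)\big].
\]
The case $i=0$ is the hypothesis and the case $i=p$ is the claim. Let
$\lambda=\pi_i+b$. Conditioning on $v=a_i-W_i$ and using
$V_1'\le\dots\le V_{i-1}'$, we get
\[
H_i(a)=\int_0^{a_i}\lambda e^{-\lambda(a_i-v)}
H_{i-1}(a_1\wedge v,\dots,a_{i-1}\wedge v,v,a_{i+1},\dots,a_p)\,dv .
\]
Since $(\partial+\lambda)G^{[i]}=F^{[i]}$, the observation and the
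induction hypothesis show that the last factor is
$Z_{i-1}(g_i'+\lambda g_i)(v)$. Also $g_i(0)=0$, because
$G^{[1]}(0)=G(0)=0$. The integral therefore equals $Z_ig_i(a_i)$, as
required.

(b) Since the $V_i$ are ordered, imposing $V_p\le u$ replaces each $a_i$
by $a_i\wedge u$. If $a_p\le u$ there is nothing to prove. If $a_p>u$, the
probability is $Zg_p(u)$. By the observation and (\ref{chain}), $g_p'=0$
on $(u,\infty)$. So the probability equals $Zg_p(a_p)$.
\hfill$\square$

\begin{remark}
The distribution functions obtained by iterating (a) alone are known, see
\cite[Theorem 2 and Corollary 3.2]{JR}. The cancellation of adjacent rows
is also what removes the boundary terms in \cite{J10} and \cite{JR}. The
shortcuts here are the site-by-site induction, which needs no transition
probability, and part (b), which leads straight to the extended kernel.
\end{remark}

\section{A Fredholm determinant for the joint distribution}\label{sec:fr}

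We first recall what we need about Fredholm determinants. Let
$\Omega=\{(k,x):1\le k\le m,\ x>u_k\}$, with counting measure times
Lebesgue measure. For a kernel $L$ on $\Omega$, set
\[
\det(I+L)=\sum_{n\ge0}\frac1{n!}\int_{\Omega^n}
\det\big(L(s_i,s_j)\big)_{i,j=1}^n\,ds .
\]
This is unchanged by conjugation, $L(s,s')\mapsto N(s)L(s,s')/N(s')$.
Given $c_-<c_+$, call $L$ \emph{tame} if
\[
|L(k,x;l,y)|\le C\Big(e^{c_-y-c_+x}+1_{k<l}\min_\pm e^{c_\pm(y-x)}\Big).
\]
A standard conjugation (compare \cite{BFP}) reduces such kernels to
bounded ones. Choose $c_-<\kappa_1<\dots<\kappa_m<c_+$. The minimum is at
most $e^{(\kappa_k+\kappa_l)(y-x)/2}$, so
$e^{(\kappa_k+\delta)x-(\kappa_l-\delta)y}L$ is bounded for small
$\delta>0$. Passing to this kernel and to the finite measure
$e^{-2\delta x}dx$ preserves determinants and products. Fredholm's theory
of bounded kernels \cite{Fr} thus gives the following for tame kernels.
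\begin{itemize}
\item[(F1)] The series converges, and it is continuous under pointwise
convergence of kernels with common $C,c_\pm$ (by Hadamard's inequality).
\item[(F2)] $\det\big((I+L)(I+L')\big)=\det(I+L)\det(I+L')$.
\item[(F3)] $\det\big(I-\sum_{j=1}^p\psi_j\otimes h_j\big)
=\det\big(\delta_{ij}-\int_\Omega\psi_ih_j\big)_{i,j=1}^p$, provided that
$\psi_j(k,x)=O(e^{-c_+x})$ and $h_j(l,y)=O(e^{c_-y})$.
\end{itemize}

In this section the parameters $\pi_i$ and $\hat\pi_j$ are arbitrary,
subject to $\pi_i+\hat\pi_j>0$. Let $1\le r_1<\dots<r_m$ be integers, let
$u_1,\dots,u_m>0$, and put
\[
B_0=1,\qquad B_k(z)=\prod_{j=1}^{r_k}(z+\hat\pi_j).
\]
Choose $\max_{j\le r_m}(-\hat\pi_j)<c_-<c_+<\min_i\pi_i$. Let
$\cC\subset\{\Re z\ge c_+\}$ and $\cC'\subset\{\Re w\le c_-\}$ be finite
unions of loops, winding once around each zero of $A$ and of $B_m$
respectively. Define
\begin{align*}
Q(k,x;l,y)&=\frac{1_{k<l}\,1_{x<y}}{2\pi\ii}\oint_{\cC'}
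e^{w(y-x)}\frac{B_k(w)}{B_l(w)}\,dw,\\
K(k,x;l,y)&=\frac1{(2\pi\ii)^2}\oint_{\cC}dz\oint_{\cC'}dw\,
\frac{e^{wy-zx}}{w-z}\,\frac{A(w)B_k(z)}{A(z)B_l(w)}-Q(k,x;l,y).
\end{align*}
Both kernels are tame, by the position of the contours. The kernel $K$ is
the one in \cite[Theorem 3]{BP}.

\begin{prop}\label{prop:exact}
$\PP\big(Y(r_k,p)\le u_k,\ 1\le k\le m\big)=\det(I-K)$.
\end{prop}

\paragraph{Proof of Proposition \ref{prop:exact}.}
Both sides are continuous in $(\pi_1,\dots,\pi_p)$, by Scheff\'e's lemma
and (F1). So we may assume that the $\pi_i$ are distinct.

For a nonconstant polynomial $P$, let $S_Pf$ be the solution of
$P(\partial)g=f$ on $[0,\infty)$ with zero initial data. It is the
convolution of $f$ with $\frac1{2\pi\ii}\oint e^{wx}P(w)^{-1}dw$, the
contour enclosing all poles. The operator $S_P$ divides Laplace transforms
by $P$, and $S_{P_1}S_{P_2}=S_{P_1P_2}$.

Start from $F_0(x)=(e^{\pi_1x},\dots,e^{\pi_px})$. The matrix with rows
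$F_0^{[i]}(a_i)$ is triangular, with determinant
$\Delta=\prod_{j<i}(\pi_i-\pi_j)$. Hence $(F_0,1/\Delta)$ represents the
vector $Y(0,\cdot)=0$ and the sure event. For $l=1,\dots,m$ define
\[
G_l=S_{B_l/B_{l-1}}F_{l-1},\qquad
h(l,\cdot)=1_{(u_l,\infty)}\,A(\partial)G_l,\qquad
F_l=G_l-S_Ah(l,\cdot).
\]
By (\ref{rec}) and Lemma \ref{lem:step}(a), passing from $F_{l-1}$ to
$G_l$ adds the columns up to $r_l$. By Lemma \ref{lem:step}(b), passing
from $G_l$ to $F_l$ imposes $Y(r_l,p)\le u_l$. On $(u_m,\infty)$ we have
$A(\partial)F_m=0$, so $F_m=F_0T$ there for a constant $p\times p$ matrix
$T$. Taking all $a_i>u_m$ in the final representation gives
\begin{equation}\label{prob}
\PP\big(Y(r_k,p)\le u_k,\ 1\le k\le m\big)
=\det\big(B_m(\pi_i)T_{ij}\big)_{i,j=1}^p .
\end{equation}

It remains to compute $T$. Unwinding the definitions,
\begin{equation}\label{unwind}
F_l=S_{B_l}F_0-\sum_{k\le l}S_{AB_l/B_k}\,h(k,\cdot).
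\end{equation}
Apply $A(\partial)$ at a point $y>u_l$. The left side gives zero. For the
$j$th component $h_j$ of $h$ we obtain
\begin{equation}\label{volterra}
h_j(l,y)+\sum_{k<l}\int_{u_k}^\infty h_j(k,x)\,Q(k,x;l,y)\,dx=\phi_j(l,y),
\end{equation}
where
\[
\phi_j(l,y)=\frac1{2\pi\ii}\oint_{\cC'}
\frac{e^{wy}A(w)}{(w-\pi_j)B_l(w)}\,dw .
\]
The exponents $-\hat\pi_1,\dots,-\hat\pi_{r_m}$ occurring in $\phi_j$ and
$Q$ are smaller than $c_-$, so $h_j(l,y)=O(e^{c_-y})$ by induction on $l$.

The Laplace transform of the $j$th component of $F_m$ is
$\sum_iT_{ij}/(z-\pi_i)$ plus an entire function. By (\ref{unwind}) it
also equals
\[
\frac1{B_m(z)}\left(\frac1{z-\pi_j}-\sum_{k=1}^m\frac{B_k(z)}{A(z)}
\int_{u_k}^\infty e^{-zx}h_j(k,x)\,dx\right).
\]
Both expressions are meromorphic for $\Re z>c_-$. Comparing residues at
$\pi_i$ gives
\[
B_m(\pi_i)T_{ij}=\delta_{ij}-\int_\Omega\psi_ih_j,\qquad
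\psi_i(k,x)=\frac{B_k(\pi_i)}{A'(\pi_i)}\,e^{-\pi_ix}.
\]
By (F3), the probability (\ref{prob}) is
$\det(I-\sum_j\psi_j\otimes h_j)$. Now (\ref{volterra}) says that
$h_j(I+Q)=\phi_j$, whence
\[
\Big(I-\sum_j\psi_j\otimes h_j\Big)(I+Q)
=I+Q-\sum_j\psi_j\otimes\phi_j=I-K .
\]
The last equality is the evaluation of the $z$-integral in $K$ by
residues. Finally $\det(I+Q)=1$, because $Q$ vanishes unless $k<l$, and
(F2) concludes the proof. \hfill$\square$

\begin{remark}
Splitting off the triangular factor $I+Q$ is a device borrowed from proofs
of the Eynard--Mehta theorem, see \cite{J03}, \cite{TW04}.
\end{remark}

\section{Convergence to the Airy kernel with two sets of parameters}
\label{sec:as}

We return to the parameters of Theorem \ref{main}. From now on
$\Omega=\{(k,x):x>\xi_k\}$ and $p$ is large. Constants do not depend on
$p$ or on the points of $\Omega$.

\subsection{The integrand and a Gaussian bound}

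Put $n=p-J_1$ and $n_k=r_k-J_2$. The definitions give
$p=q\bar q^3\eps^{-3}$ and $p\alpha_s=q^3\bar q\eps^{-3}+2q^2s\eps^{-2}$.
Expanding the square root in $\mu_s$, we find
\begin{equation}\label{scale}
\begin{gathered}
n=q\bar q^3\eps^{-3}+O(1),\qquad
n_k=q^3\bar q\eps^{-3}+2q^2t_k\eps^{-2}+O(1),\\
\mu_{t_k}=q\bar q\eps^{-3}+2qt_k\eps^{-2}-t_k^2\eps^{-1}+O(1).
\end{gathered}
\end{equation}
For $w=q+\eps\omega$ and $u=\mu_{t_k}+x/\eps$ we have exactly
\begin{equation}\label{factor}
e^{uw}A(w)/B_k(w)=N_{k,x}\,E_{k,x}(\omega)\,R(\omega),
\end{equation}
where $N_{k,x}\ne0$ does not depend on $\omega$ and
\[
E_{k,x}(\omega)=e^{(\eps\mu_{t_k}+x)\omega}
(1-\eps\omega/\bar q)^{n}(1+\eps\omega/q)^{-n_k}.
\]
By Taylor's formula and (\ref{scale}), uniformly in $x$ and in bounded
$\omega$,
\begin{align}
\log E_{k,x}(\omega)&=\eps\omega\Big(u-\frac n{\bar q}-\frac{n_k}q\Big)
+\frac{\eps^2\omega^2}2\Big(\frac{n_k}{q^2}-\frac n{\bar q^2}\Big)
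-\frac{\eps^3\omega^3}3\Big(\frac n{\bar q^3}+\frac{n_k}{q^3}\Big)+O(\eps)
\notag\\
&=x\omega-(\omega-t_k)^3/3-t_k^3/3+O(\eps).\label{taylor}
\end{align}

Fix $M\ge2+\max_k|t_k|$ and consider the counterclockwise circles
\[
\Gamma_p=\{\omega:|q+\eps\omega|=q-M\eps\},\qquad
\gamma_p=\{\zeta:|\bar q-\eps\zeta|=\bar q-M\eps\}.
\]
The rightmost point of $\Gamma_p$ is $-M$, and the leftmost point of
$\gamma_p$ is $M$. Circles that narrowly miss the critical point are a
familiar choice, see e.g.\ \cite{J03}. Here one inequality controls the
integrand on the whole circle.

\begin{lemma}\label{lem:gauss}
For $(k,x)\in\Omega$, $\omega\in\Gamma_p$ and $\zeta\in\gamma_p$,
\[
|E_{k,x}(\omega)|\le Ce^{-Mx-|\omega+M|^2},\qquad
|E_{k,x}(\zeta)|^{-1}\le Ce^{-Mx-|\zeta-M|^2}.
\]
\end{lemma}

\paragraph{Proof of Lemma \ref{lem:gauss}.}
If $|w|=\rho\in(0,1)$, then $\rho-\Re w=|w-\rho|^2/(2\rho)$ and
$|1-w|^2=(1-\rho)^2+2(\rho-\Re w)$. For real $u$ and integers $a,b\ge0$,
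the inequality $1+s\le e^s$ therefore shows that
$f(w)=e^{uw}(1-w)^aw^{-b}$ satisfies
\[
|f(w)|\le f(\rho)\exp\Big(-\frac{D}{2\rho}\,|w-\rho|^2\Big),\qquad
D=u-\frac a{(1-\rho)^2}.
\]
Take $u=\mu_{t_k}+x/\eps$. Up to a constant factor, $E_{k,x}(\omega)$ is
$f(q+\eps\omega)$ with $(a,b)=(n,n_k)$, and here $\rho=q-M\eps$. Likewise
$1/E_{k,x}(\zeta)$ is a multiple of $f(\bar q-\eps\zeta)$ with
$(a,b)=(n_k,n)$, and here $\rho=\bar q-M\eps$. As $x>\xi_k$,
(\ref{scale}) gives, in the two cases respectively,
\[
D\ge2q(M+t_k)\eps^{-2}-C\eps^{-1},\qquad
D\ge2\bar q(M-t_k)\eps^{-2}-C\eps^{-1}.
\]
In both cases $D\ge2\rho\eps^{-2}$ for large $p$. It remains to note that
$E_{k,x}(-M)$ and $1/E_{k,x}(M)$ are at most $Ce^{-Mx}$, by
(\ref{taylor}). \hfill$\square$

\subsection{The limit of the kernel}

Define the rescaled and conjugated kernel
\[
K_p(k,x;l,y)=\frac{N_{k,x}}{\eps N_{l,y}}\,
K\big(k,\mu_{t_k}+x/\eps;\ l,\mu_{t_l}+y/\eps\big),
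\]
and define $Q_p$ from $Q$ in the same way. For these kernels we fix
$c_-<c_+$ with $y_j<c_-$ and $c_+<x_i$ for all $i,j$. The next statement
is the kernel limit of \cite[Theorem 4]{BP}, together with the uniform
bound needed to pass to determinants.

\begin{prop}\label{prop:limit}
The kernels $K_p$ are tame, with a constant independent of $p$, and
\[
\lim_{p\to\infty}K_p(k,x;l,y)
=e^{yt_l-xt_k+(t_k^3-t_l^3)/3}\,K_{Ai;X,Y}(t_k,x;t_l,y).
\]
\end{prop}

\paragraph{Proof of Proposition \ref{prop:limit}.}
Fix simple counterclockwise loops $\ell_X\subset\{\Re\zeta\ge c_+\}$
around the $x_i$ and $\ell_Y\subset\{\Re\omega\le c_-\}$ around the $y_j$.
Take $M$ so large that both lie in the strip $|\Re\omega|<M$. Under
$z=q+\eps\zeta$ and $w=q+\eps\omega$, the circles $\gamma_p$ and
$\Gamma_p$ surround $z=1$ and $w=0$, and the loops surround the other
zeros of $A$ and $B_m$. So (\ref{factor}) gives
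\begin{equation}\label{double}
(K_p+Q_p)(k,x;l,y)=\frac1{(2\pi\ii)^2}\int_{\gamma_p\cup\ell_X}\!d\zeta
\int_{\Gamma_p\cup\ell_Y}\!\frac{d\omega}{\omega-\zeta}\,
\frac{E_{l,y}(\omega)R(\omega)}{E_{k,x}(\zeta)R(\zeta)} .
\end{equation}
For $k<l$ we have $B_k(w)/B_l(w)=w^{-d}$, where
$d=n_l-n_k\sim2q^2(t_l-t_k)\eps^{-2}$. Hence, for any fixed real $c$ and
large $p$,
\begin{equation}\label{single}
Q_p(k,x;l,y)=\frac1{2\pi\ii}\int_{c+\ii\R}
\frac{E_{l,y}(\omega)}{E_{k,x}(\omega)}\,d\omega\qquad(k<l).
\end{equation}
To see this, close the line to the left when the indicator in $Q$ equals
one, and to the right otherwise.

\medskip\noindent\emph{Bounds.}
In (\ref{double}) we have $|\omega-\zeta|\ge c_+-c_-$, and $R(\omega)$ and
$1/R(\zeta)$ grow at most polynomially, uniformly in $p$. Use Lemma
\ref{lem:gauss} on the circles and (\ref{taylor}) on the loops. Since $x$
and $y$ are bounded below, (\ref{double}) is $O(e^{c_-y-c_+x})$.

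In (\ref{single}), at $\omega=c+\ii\eta$, the integrand has modulus
\[
\frac{E_{l,y}(c)}{E_{k,x}(c)}
\Big(1+\frac{\eps^2\eta^2}{(q+\eps c)^2}\Big)^{-d/2}
\le\frac{Ce^{c(y-x)}}{1+\eta^2},
\]
by (\ref{taylor}) and Bernoulli's inequality. Taking $c=c_\pm$ shows that
the $K_p$ are uniformly tame.

\medskip\noindent\emph{Passage to the limit.}
Parametrize $\Gamma_p$ and $\gamma_p$ by signed arc length $\eta$,
measured from $-M$ and $M$ up to the opposite points. For fixed $\eta$ the
corresponding points tend to $-M+\ii\eta$ and $M-\ii\eta$. The chords
$|\omega+M|$ and $|\zeta-M|$ lie between $2|\eta|/\pi$ and $|\eta|$. The
bounds above thus justify dominated convergence in both (\ref{double}) and
(\ref{single}). In the limit $\Gamma_p$ becomes the line $\Re\omega=-M$
oriented upward, and $\gamma_p$ becomes the line $\Re\zeta=M$ oriented
downward. By (\ref{taylor}), with $\sigma=\zeta-t_k$ and
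$\tau=\omega-t_l$,
\[
E_{l,y}(\omega)/E_{k,x}(\zeta)\longrightarrow
e^{yt_l-xt_k+(t_k^3-t_l^3)/3}\;e^{y\tau-\tau^3/3-x\sigma+\sigma^3/3}.
\]
The first factor is the one in the statement, and we omit it below.

\medskip\noindent\emph{Identification.}
In the limit of (\ref{double}), split $R(\omega)/R(\zeta)$ into
$R(\omega)/R(\zeta)-1$ and $1$. The first part has no pole at
$\omega=\zeta$, so the two contours can be deformed independently. Each
line, together with its loop, deforms into the corresponding contour of
Definition \ref{def}; the integrand has Gaussian decay in the region swept
out. This part is therefore $K_{Ai;X,Y}-K_{Ai}$.

What remains is the usual contour form of $K_{Ai}$, compare
\cite[Proposition 2.3]{J03}. We include the check. For $a>0$, with both
lines oriented upward,
\[
\Ai(x)=\frac1{2\pi\ii}\int_{a+\ii\R}e^{\sigma^3/3-x\sigma}d\sigma
=\frac1{2\pi\ii}\int_{-a+\ii\R}e^{x\tau-\tau^3/3}d\tau .
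\]
In the second part the loops contribute nothing. On the lines, insert
$(\omega-\zeta)^{-1}=-\int_0^\infty e^{\lambda(\tau-\sigma+t_l-t_k)}d\lambda$.
The minus sign cancels the downward orientation, and we get
\[
\int_0^\infty e^{\lambda(t_l-t_k)}\Ai(x+\lambda)\Ai(y+\lambda)\,d\lambda .
\]
In the limit of (\ref{single}) choose $t_k<c<t_l$, so that
$\Re\tau<0<\Re\sigma$ and $\sigma=\tau+t_l-t_k$. Fourier inversion of the
Airy integral gives
$e^{\sigma^3/3-x\sigma}=\int_\R e^{\lambda\sigma}\Ai(x+\lambda)\,d\lambda$.
Inserting this and integrating in $\tau$ yields the last display with $\R$
in place of $(0,\infty)$. All these integrals converge absolutely. The
difference of the two contributions is $K_{Ai}(t_k,x;t_l,y)$.
\hfill$\square$

\paragraph{Proof of Theorem \ref{main}.}
Apply Proposition \ref{prop:exact} with $u_k=\mu_{t_k}+\xi_k/\eps$. After
a change of variables and a conjugation, the probability in (\ref{limit})
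equals $\det(I-K_p)$. Proposition \ref{prop:limit} and (F1) give
(\ref{limit}), since the prefactor in the limit is again a conjugation.

The existence of the limiting process is taken for granted in \cite{BP}.
To prove it we check that no mass escapes. For $m=1$ the limit in
(\ref{limit}) tends to $1$ as $\xi_1\to+\infty$, by (F1). Deleting the
defective rows and columns lowers the last passage time and leaves an
$n\times n_1$ array of rate one weights. Since (\ref{scale}) still holds,
our proof applies to this array with $R=1$. So the limit in (\ref{limit})
is at most $\det(I-K_{Ai})$ on $(\xi_1,\infty)$. This is the Tracy--Widom
distribution function \cite{TW94}, which tends to $0$ as
$\xi_1\to-\infty$. Hence the one-point laws, and so the joint laws, are
tight. The determinants in (\ref{limit}) are continuous in $\xi$, so they
form a consistent family of distribution functions. Kolmogorov's extension
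theorem provides the process. \hfill$\square$

\end{document}
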